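# Gamma-convergence of flux-density functionals for interacting particles at high activation energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flux-density functional of a diffusion in an asymmetric one-dimensional double well is known to Γ-converge, as the noise vanishes, to the functional of a one-way jump process. We extend this result to particles that interact through a mean-field force, in any dimension and with any number of wells. The force is of the order of the temperature and need not be a gradient. The limit is the functional of a mean-field jump process. Its rates are the Eyring–Kramers rates, multiplied by the exponential of the work of the force between well and saddle. No bound on the densities or on the initial energy is needed. We derive the result from a stronger one: the particle system satisfies a large deviation principle with the limit functional whenever the noise vanishes and the number of particles diverges, at arbitrary relative speeds.

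**Keywords.** Kramers problem, Γ-convergence, large deviations, mean-field interaction, metastability.

## 1 Introduction

### 1.1 Interacting diffusions in a potential landscape

We consider $n$ particles in $\mathbb R^d$ that solve
$$
dX^i_t=\tau\big[-\nabla V(X^i_t)+\varepsilon F(X^i_t,\rho^n_t)\big]dt+\sqrt{2\varepsilon\tau}\,dB^i_t,\qquad \rho^n_t=\frac1n\sum_{i=1}^n\delta_{X^i_t}.\tag{1}
$$
The potential $V$ has several wells, and $\tau=\tau_\varepsilon$ is the exponentially long time scale of the first transitions between them. An example of a force is $F(x,\mu)=-\nabla\phi*\mu(x)$, which corresponds to a pair interaction of the order of the thermal energy.

As $n\to\infty$, the density solves the nonlinear Fokker–Planck equation
$$
\partial_t\rho+\operatorname{div}J^\rho_\varepsilon=0,\qquad J^\rho_\varepsilon:=-\tau\big[\varepsilon\nabla\rho+\rho\nabla V-\varepsilon\rho F(\cdot,\rho)\big].
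$$
Its fluctuations are described by the flux-density functional
$$
\mathcal I_\varepsilon(\rho,j)=\frac1{4\varepsilon\tau}\int_0^T\!\!\int\frac{|j-J^\rho_\varepsilon|^2}{\rho}\,dx\,dt .
$$

### 1.2 From diffusion to reaction—earlier work

For symmetric double wells and $F=0$, the limit $\varepsilon\to0$ was obtained by variational methods in [PSV10, AMPSV12]. Peletier and Schlichting [PSg23] allow a broad class of tilts of the energy. They work in one dimension, their limit is again a gradient system, and they find that its rates depend on the tilt.

For asymmetric wells the gradient structure is lost in the limit. The main result of [Sch20, Chapter 7] is that $\mathcal I_\varepsilon$ still Γ-converges, for $d=1$, two wells and $F=0$, under a uniform bound on the densities. Peletier and Schlottke [PS22] replace this bound by well-prepared initial data with energy $O(1/\varepsilon)$. They conclude that the two iterated limits in $\varepsilon$ and $n$ agree for independent particles.

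For a single particle in a Morse landscape, convergence to a Markov chain is proved in [LLS23], and Γ-expansions of the Donsker–Varadhan functional are proved in [LLM25, KS26]. Corrections to the Eyring–Kramers formula by an integral along the transition path were derived for irreversible Markov diffusions in [BR16]; see [NG26] for a rigorous double-well result.

### 1.3 Main result—Γ-convergence with interaction

We prove that $\mathcal I_\varepsilon$ Γ-converges for every bounded Lipschitz force. Consider the double well of [Sch20], with shallow minimum $x_a$, saddle $x_0$ and deep minimum $x_b$. There the limit is
$$
\int_0^TS\Big(-\dot z\;\Big|\;\kappa z\exp\int_{x_a}^{x_0}F\big(x,z\delta_{x_a}+(1-z)\delta_{x_b}\big)dx\Big)dt,\qquad S(u|v)=u\log\frac uv-u+v,
$$
where $\kappa$ is Kramers' prefactor. For $F=0$ this is the functional of [Sch20, PS22], up to normalization. The novelties are the following.

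- The particles interact, and the force need not derive from an energy.
- The dimension and the number of wells are arbitrary.
- The initial data need neither an energy bound nor concentration in the wells.
- The limit functional governs the large deviations of (1) along *every* sequence $\varepsilon\to0$, $n\to\infty$.

The main difficulty is that the force carries a relative entropy of order $\varepsilon\tau\to\infty$ per particle. Girsanov's theorem therefore gives no comparison of (1) with independent particles on $[0,T]$. We prove instead an Eyring–Kramers law that is stable under arbitrary adapted forces, and transfer it from one particle to $n$ particles.

### 1.4 Overview

Section 2 contains the precise statements. In Section 3 we deduce Γ-convergence from the joint large deviation principle. In Section 4 we reduce that principle to two one-particle estimates, which we prove in Section 5.

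## 2 Flux-density functionals

### 2.1 Assumptions

We metrize weak convergence on $\mathcal P(\mathbb R^d)$ by the bounded Lipschitz distance $d_{\rm BL}$.

**Assumption 2.1 (Potential).** The function $V\in C^3(\mathbb R^d)$ has finitely many critical points, all non-degenerate. Its local minima are $m_1,\dots,m_q$, with $q\ge2$. Moreover $V(x)\to\infty$ as $|x|\to\infty$, and $x\cdot\nabla V(x)\ge-C(1+|x|^2)$.

Let $E>0$ be the largest number such that, for each $a$, the component $\Omega_a$ of $\{V<V(m_a)+E\}$ around $m_a$ contains no other local minimum. We set $\tau:=e^{E/\varepsilon}$.

Under the flow $\dot x=-\nabla V(x)$, two orbits leave each saddle of index one. We call them its *branches*. Let $\mathcal S_a$ be the set of such saddles on $\partial\Omega_a$ with exactly one branch in $\Omega_a$. That branch is the *inner* one, and the other is the *outer* one.

**Assumption 2.2 (Branches).** For each $a$ and $\sigma\in\mathcal S_a$, both branches converge to local minima.

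This always holds if $d=1$, and it holds for Morse–Smale potentials. We write $\gamma_{a\sigma}$ for the inner branch, oriented from $m_a$ to $\sigma$. We write $\sigma\in\mathcal S_{ab}$ if the outer branch tends to $m_b$; necessarily $b\neq a$. A pair $(a,b)$ with $\mathcal S_{ab}\ne\emptyset$ is an *edge*.

**Assumption 2.3 (Force).** The map $F:\mathbb R^d\times\mathcal P(\mathbb R^d)\to\mathbb R^d$ is bounded and Lipschitz.

These three assumptions are in force throughout.

### 2.2 Definition of the functionals

**Pre-limit functional.** Let $\rho\in C([0,T];\mathcal P(\mathbb R^d))$, and let $j$ be a distribution with $\partial_t\rho+\operatorname{div}j=0$. If $j=J^\rho_\varepsilon+v\rho$ with $v\in L^2(\rho_t\,dt)$, we set $\mathcal I_\varepsilon(\rho,j):=(4\varepsilon\tau)^{-1}\iint|v|^2d\rho_t\,dt$. Otherwise the value is $+\infty$.

**Rates.** Let $-\lambda_\sigma$ be the negative eigenvalue of $D^2V(\sigma)$. For a vector field $g$, define
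$$
k_{ab}[g]:=\sum_{\sigma\in\mathcal S_{ab}}\kappa_{a\sigma}\exp\Big(\int_{\gamma_{a\sigma}}g\cdot dx\Big),\qquad \kappa_{a\sigma}:=\frac{\lambda_\sigma}{2\pi}\sqrt{\frac{\det D^2V(m_a)}{|\det D^2V(\sigma)|}} .
$$
For a probability vector $z$, let $\nu_z:=\sum_az_a\delta_{m_a}$ and $k_{ab}(z):=k_{ab}[F(\cdot,\nu_z)]$.

**Limit functional.** Fix a probability vector $z^\circ$. Let $z$ be a path of probability vectors, and let $w=(w_{ab})_{a\ne b}$ be non-decreasing, with
$$
w(0)=0,\qquad z_a(t)=z^\circ_a+\sum_{b\ne a}\big(w_{ba}(t)-w_{ab}(t)\big).\tag{2}
$$
If $w$ is absolutely continuous, we set
$$
\mathcal I_0(z,w):=\int_0^T\sum_{a\neq b}S\big(\dot w_{ab}\,\big|\,z_ak_{ab}(z)\big)dt,
$$
where $S(0|v)=v$, and $S(u|0)=\infty$ for $u>0$. In all other cases $\mathcal I_0=\infty$. This is the density-flux rate function of a mean-field jump process [Kra21]. We put $\overline{\mathcal I}_0(\rho):=\inf_w\mathcal I_0(z,w)$ if $\rho=\nu_z$, and $\overline{\mathcal I}_0(\rho):=\infty$ otherwise.

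**Empirical flux.** Let $U_a(\varrho)$ be the component of $\{V\le V(m_a)+\varrho\}$ containing $m_a$, and let $U_a:=U_a(\varrho_0)$. Here $\varrho_0\le E/2$ is so small that $U_a\cap\overline\Omega_b=\emptyset$ for $b\ne a$, and that $V$ agrees near $U_a$ with a uniformly convex function.

The *label* $A_t$ of a particle is the index of the last set $U_a$ that it visited, and is $1$ before the first visit. Let $z^n_a(t)$ be the fraction of particles with label $a$. Let $nw^n_{ab}(t)$ be the total number of label changes $a\to b$ up to time $t$.

### 2.3 Statement of the results

**Theorem 2.4 (Γ-convergence).** Let $\rho^\circ_\varepsilon\to\nu_{z^\circ}$ weakly. Consider pairs $(\rho_\varepsilon,j_\varepsilon)$ with $\rho_\varepsilon(0)=\rho_\varepsilon^\circ$, and convergence in $C([0,T];\mathcal P(\mathbb R^d))$.

1. *Compactness.* If $\mathcal I_\varepsilon(\rho_\varepsilon,j_\varepsilon)$ is bounded, then a subsequence of $\rho_\varepsilon$ converges.
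2. *Lower bound.* If $\rho_\varepsilon\to\rho$, then $\liminf\mathcal I_\varepsilon(\rho_\varepsilon,j_\varepsilon)\ge\overline{\mathcal I}_0(\rho)$.
3. *Upper bound.* If $\overline{\mathcal I}_0(\rho)<\infty$, there are pairs with $\rho_\varepsilon\to\rho$ and $\mathcal I_\varepsilon(\rho_\varepsilon,j_\varepsilon)\to\overline{\mathcal I}_0(\rho)$.
4. *Fluxes.* If $d=1$, $\rho_\varepsilon\to\rho$ and $\mathcal I_\varepsilon(\rho_\varepsilon,j_\varepsilon)<\infty$, then $j_\varepsilon\to-\partial_t\rho_t((-\infty,x])$ in distributions.

In particular, the solutions of the Fokker–Planck equation converge to $\nu_z$, where $\dot z_a=\sum_b(z_bk_{ba}(z)-z_ak_{ab}(z))$.

**Theorem 2.5 (Large deviations in the joint limit).** Let $\varepsilon\to0$ and $n\to\infty$ along any sequence, and let the initial positions be deterministic with $\rho^n_0\to\nu_{z^\circ}$. Then $(\rho^n,w^n)$ satisfies a large deviation principle with speed $n$ in the Skorohod space over $[0,T]$. The rate function has compact sublevel sets. It equals $\mathcal I_0(z,w)$ if $\rho=\nu_z$, and is infinite otherwise.

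By contraction, $\rho^n$ satisfies a large deviation principle in $C([0,T];\mathcal P(\mathbb R^d))$ with rate function $\overline{\mathcal I}_0$.

**Corollary 2.6 (General initial data).** Suppose instead that the initial data converge to a measure $\mu$ that is carried by the basins of attraction of the minima. Let $z_a^\circ$ be the mass of the basin of $m_a$. Then Theorem 2.4 and the large deviation principle for $\rho^n$ hold with locally uniform convergence on $(0,T]$.

**Remark 2.7 (Two necessary restrictions).** The condition on $\mu$ excludes only a Lebesgue-null set, and it cannot be omitted. Dirac masses that approach a saddle from opposite sides can fall into different wells (Lemma 5.3).

Part 4 of Theorem 2.4 has no analogue for $d\ge2$. Let $F=0$, let $V$ be quadratic at infinity, and let $\rho_\varepsilon$ be the Gibbs density. The fluxes $j_\varepsilon=\tau^{1/4}(-\partial_2\rho_\varepsilon,\partial_1\rho_\varepsilon,0,\dots,0)$ satisfy $\mathcal I_\varepsilon\to0$, but they are unbounded as distributions.

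## 3 Proof of Gamma-convergence

In this section we assume Theorem 2.5. The passage from large deviations to Γ-convergence is in the spirit of [Mar18]. We use the following form of [DG87, Theorem 5.1].

**Theorem 3.1 (Dawson–Gärtner).** Fix $\varepsilon>0$ and $\mu\in\mathcal P(\mathbb R^d)$. There are deterministic initial positions with $\rho^n_0\to\mu$ such that $\rho^n$ satisfies a large deviation principle in $C([0,T];\mathcal P(\mathbb R^d))$. The rate function is $\overline{\mathcal I}_\varepsilon(\rho)=\inf_j\mathcal I_\varepsilon(\rho,j)$ if $\rho(0)=\mu$, and is infinite otherwise.

The statement in [DG87] uses a finer topology, defined by a Lyapunov function $\varphi$. We take $\varphi=f(\log(1+|x|^2))$, where $f\ge1$ is smooth with bounded derivatives and increases to infinity so slowly that $\int\varphi\,d\mu<\infty$. We choose initial positions with bounded $\varphi$-moment. Then $\nabla\varphi$ is bounded, and the generator applied to $\varphi$ is bounded above. This gives their Lyapunov conditions, and it shows that paths of finite cost have bounded $\varphi$-moment.

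*Proof of Theorem 2.4.* Let $\varepsilon_k\to0$ and $\mathcal I_{\varepsilon_k}(\rho_k,j_k)\le C_*$. By Theorem 3.1, we can choose $n_k\ge k$ and initial positions with $d_{\rm BL}(\rho_0^{n_k},\rho^\circ_{\varepsilon_k})\le1/k$ such that
$$
\frac1{n_k}\log\mathbb P\big(\operatorname{dist}(\rho^{n_k},\rho_k)<1/k\big)\ge-\mathcal I_{\varepsilon_k}(\rho_k,j_k)-\frac1k.\tag{3}
$$
Theorem 2.5 applies to the sequence $(\varepsilon_k,n_k)$.

For $\eta>0$, consider the closed set of paths at distance at least $\eta$ from the compact set $\{\overline{\mathcal I}_0\le C_*+1\}$. Its probability decays at rate at least $C_*+1$, so for large $k$ it cannot contain the ball in (3). Hence the distance from $\rho_k$ to that compact set tends to zero, which proves part 1.

If $\rho_k\to\rho$, we combine (3) with the upper bound for the closed $\eta$-ball around $\rho$ and let $\eta\to0$. This proves part 2.

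For part 3, suppose that for some $\eta>0$ and along some sequence $\varepsilon_k\to0$, we have $\overline{\mathcal I}_{\varepsilon_k}\ge\overline{\mathcal I}_0(\rho)+\eta$ on the closed $\eta$-ball around $\rho$. By Theorem 3.1, for suitable $n_k$ and initial positions as above, this ball has probability at most $\exp(-n_k(\overline{\mathcal I}_0(\rho)+\eta/2))$. That contradicts the lower bound of Theorem 2.5. Letting $\eta\to0$ slowly with $\varepsilon$ now gives a recovery sequence.

For part 4, let $\mathcal I_\varepsilon(\rho,j)<\infty$. By the continuity equation, $j+\partial_t\rho_t((-\infty,x])$ is a distribution $c(t)$ that does not depend on $x$. Test it against $\varphi(t)L^{-1}\psi(x/L)$, where $\varphi,\psi\ge0$ and $\int\psi=1$, and let $L\to\infty$. If $\psi$ is supported in $[1,2]$, the bound $-V'(x)\le Cx$ for $x\geq1$ gives $\langle c,\varphi\rangle\le0$. If $\psi$ is supported in $[-2,-1]$, we obtain the opposite inequality. Hence $j=-\partial_t\rho_t((-\infty,x])$, and this expression is continuous in $\rho$. ∎

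*Proof of Corollary 2.6.* Put $t_\varepsilon:=(\varepsilon\tau)^{-1}$. A particle that starts in a compact subset of the basin of $m_a$ lies in $U_a(\varrho)$ at time $t_\varepsilon$ with probability $1-o(1)$, uniformly in the force. Indeed, it follows the gradient flow into $U_a(\varrho/2)$, and then estimate (9) below applies. By Lemma 4.2 below, $\rho^n(t_\varepsilon)\to\nu_{z^\circ}$ superexponentially fast.

Theorem 2.5 holds for all sequences of initial positions. By the Markov property, it therefore holds for $\rho^n(t_\varepsilon+\cdot)$. This process is exponentially equicontinuous, so it is exponentially equivalent to $\rho^n$ on each interval $[s,T]$ with $s>0$. The proof of Theorem 2.4 now applies without change. ∎

## 4 Proof of large deviations in the joint limit

### 4.1 Strategy of the proof

We say that a process is *of type $(g,\delta)$* if, on some filtered probability space,
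$$
dX_t=\tau[-\nabla V(X_t)+\varepsilon\beta_t]dt+\sqrt{2\varepsilon\tau}\,dB_t,\qquad|\beta_t-g(X_t)|\le\delta,
$$
with $\beta$ progressively measurable. Here $g$ is either $0$ or one of the fields $F(\cdot,\nu_z)$, and $\delta\le1+\|F\|_\infty$. Each particle in (1) is of type $(0,\|F\|_\infty)$.

All one-particle estimates are uniform in $g$, $\delta$, the process and its starting point. They therefore also hold conditionally after stopping times. The symbol $o(1)$ refers to $\varepsilon\to0$, and $|w|$ is the sum of the components of $w$.

**Proposition 4.1 (One particle).** Let $X$ be of type $(g,\delta)$.

1. Let $X_0\in U_a$ and $0<h\le1$. The probability that the first label change occurs by time $h$ and leads to $b$ is
$$hk_{ab}[g]+O(h(\delta+h))+o(1).$$
2. Let $0<\varrho\le\varrho_0$ and $X_0\in U_a(\varrho/2)$. There is $c>0$ such that, for small $\varepsilon$ and all $t\le T$,
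$$\mathbb P\big(X_s\notin U_{A_s}(\varrho)\text{ for some }s\in[t,t+1/\tau]\big)\le e^{-c/\varepsilon}.$$

The next lemma takes the place of independence.

**Lemma 4.2 (Product bounds).** Let $X^1,\dots,X^n$ be of type $(g,\delta)$ in a common filtration, with independent Brownian motions and deterministic starting points. Let $\xi_i\ge0$ be bounded measurable path functionals on a bounded time interval. Then
$$
\prod_i\inf\mathbb E\,\xi_i(X)\le\mathbb E\prod_i\xi_i(X^i)\le\prod_i\sup\mathbb E\,\xi_i(X),
$$
where the extrema are over processes of type $(g,\delta)$ with $X_0=X^i_0$.

**Lemma 4.3 (Exponential estimates).** Consider processes as in Lemma 4.2, of type $(0,\|F\|_\infty)$, with the initial positions of Theorem 2.5. For all $\Lambda,\theta>0$ and $0<\varrho\le\varrho_0$:

- (a) $\limsup\frac1n\log\mathbb E\,e^{\Lambda n|w^n_T|}<\infty$;
- (b) $\lim\frac1n\log\mathbb P\big(\sup_{t\le T}\#\{i:X^i_t\notin U_{A^i_t}(\varrho)\}>\theta n\big)=-\infty$;
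- (c) $\lim_{h\to0}\limsup\frac1n\log\mathbb P\big(\sup_{0\le t-s\le h}|w^n_t-w^n_s|>\theta\big)=-\infty$.

Let $\mathcal H(z,p):=\sum_{a\ne b}z_ak_{ab}(z)(e^{p_{ab}}-1)$. For a continuous function $p=p(t,z)$, define
$$
\Phi^p(z,w):=\int_0^Tp(t,z_t)\cdot dw_t-\int_0^T\mathcal H(z_t,p(t,z_t))\,dt .
$$
Let $T/h$ be an integer, and put $t_l=lh$ and $p_l=p(t_l,z_{t_l})$. The discretization of $\Phi^p$ is
$$
\Phi^p_h(z,w):=\sum_{l<T/h}\big[p_l\cdot(w_{t_{l+1}}-w_{t_l})-h\mathcal H(z_{t_l},p_l)\big].
$$

**Lemma 4.4 (Laplace transforms).** We have $\lim_{h\to0}\limsup\big|\frac1n\log\mathbb E\,e^{n\Phi^p_h(z^n,w^n)}\big|=0$.

We call a solution of (2) *regular* if $\dot w_{ab}=\alpha_{ab}(t)z_a$, where $\alpha_{ab}$ is continuous and positive on edges and vanishes for all other pairs. A regular path is determined by $\alpha$.

**Lemma 4.5 (Energy density).** Every path with $\mathcal I_0(z,w)<\infty$ is a uniform limit of regular paths whose costs have limit superior at most $\mathcal I_0(z,w)$.

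### 4.2 Proof of Theorem 2.5

We identify subsequential rate functions, following the method of Puhalskii [Puh01]. By Lemma 4.3(a) and (c), the sequence $(z^n,w^n)$ is $C$-exponentially tight. Every subsequence therefore has a further subsequence that satisfies a large deviation principle. Its rate function $\mathcal J$ has compact sublevel sets and is finite only on continuous paths [FK06, Theorems 3.7 and 4.13]. Such paths satisfy (2), with $w$ non-decreasing.

By Lemma 4.3(b), the processes $\rho^n$ and $\nu_{z^n}$ are exponentially equivalent, uniformly in time. It therefore suffices to prove $\mathcal J=\mathcal I_0$.

The functional $\Phi_h^p$ is continuous at continuous paths, and $|\Phi^p_h|\le C(1+|w_T|)$. Varadhan's lemma and Lemma 4.4 give $\sup(\Phi^p_h-\mathcal J)\to0$ as $h\to0$. By Lemma 4.3(a), we have $\mathcal J\ge\Lambda|w_T|-C_\Lambda$ for every $\Lambda$. The suprema can thus be restricted to one sublevel set of $\mathcal J$, on which $\Phi^p_h\to\Phi^p$ uniformly. Hence
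$$
\max(\Phi^p-\mathcal J)=0\qquad\text{for every continuous }p.\tag{4}
$$
By the dual formula for relative entropy, $\mathcal I_0$ is the supremum of $\Phi^p$ over continuous $p=p(t)$. So (4) gives $\mathcal J\ge\mathcal I_0$.

Now take a regular path with rates $\alpha$. Choose $p_{ab}(t,z)=\log(\alpha_{ab}(t)/k_{ab}(z))$ on edges, and $p_{ab}=0$ otherwise. At a maximizer in (4),
$$\mathcal J=\Phi^p\le\mathcal I_0\le\mathcal J.$$
Equality in $S(u|v)\ge pu-v(e^p-1)$ forces $u=ve^p$. Therefore the maximizer satisfies $\dot w_{ab}=\alpha_{ab}z_a$, and it is the given regular path. Thus $\mathcal J=\mathcal I_0$ on regular paths. Lemma 4.5 and lower semicontinuity give $\mathcal J\le\mathcal I_0$ everywhere. ∎

### 4.3 Proofs of the lemmas

*Proof of Lemma 4.2.* We use the backward equation that describes drift uncertainty in [CE02]. Let $s:=\sqrt{\varepsilon\tau/2}$ and $\widetilde B^i:=B^i+s\int\beta^i dt$. Under an equivalent measure the $\widetilde B^i$ are independent Brownian motions. The process $X^i$ is the strong solution of the unforced equation driven by $\widetilde B^i$.

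Backward equations with Lipschitz driver and bounded terminal value have square-integrable solutions [PP90]. In the filtration of $\widetilde B^i$, we solve
$$
dY^i=-s\big(g(X^i)\cdot Z^i+\delta|Z^i|\big)dt+Z^i\cdot d\widetilde B^i
$$
with terminal value $\xi_i(X^i)$. Under the force $g(X^i)+\delta Z^i/|Z^i|$, the process $Y^i$ is a martingale. Hence $0\le Y^i\le\sup\xi_i$ and $Y^i_0\le\sup\mathbb E\,\xi_i(X)$.

Under the original measure,
$$
dY^i=s\big((\beta^i-g(X^i))\cdot Z^i-\delta|Z^i|\big)dt+Z^i\cdot dB^i .
$$
The drifts are non-positive and the martingale parts are orthogonal. So $\prod_iY^i$ is a bounded supermartingale, which proves the upper bound. For the lower bound, replace $\delta$ by $-\delta$. ∎

*Proof of Lemma 4.3.* Let $N=(N_{ab})$ count the label changes of one particle during a time interval of length $h$. If the particle starts in $U_a$, we apply Proposition 4.1(1) at the successive changes. This gives $\mathbb P(|N|\ge l)\le(Ch)^l$ for small $\varepsilon$. For bounded $p$ and small $h$, it follows that
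$$
\mathbb E\,e^{p\cdot N}=1+h\sum_bk_{ab}[g](e^{p_{ab}}-1)+O(h(\delta+h))+o(1).\tag{5}
$$
The same expansion holds for $e^{p\cdot N}\mathbf 1_{|N|\le1}$. From an arbitrary starting point, the first change brings the particle into some $U_b$, so that
$$
\mathbb P(|N|\ge l+1)\le(Ch)^l.\tag{6}
$$

(a) The upper bound of Lemma 4.2 extends to unbounded functionals by monotone convergence. We apply it with (6) on finitely many short intervals.

(b) Only $o(n)$ particles start outside $\bigcup_aU_a(\varrho/2)$. We take a union bound over time windows of length $1/\tau$ and over sets of the remaining particles. By Proposition 4.1(2) and Lemma 4.2, the probability is at most
$$
(Te^{E/\varepsilon}+1)\,2^n\,e^{-c\theta n/(2\varepsilon)}.
$$
This is superexponentially small in $n$, however slowly $n$ diverges.

(c) Suppose that at most $\theta n/4$ particles lie outside $\bigcup_aU_a$ at time $s$. By (5), (6), Lemma 4.2 and Chebyshev's inequality, the conditional probability of $|w^n_{s+h}-w^n_s|>\theta/2$ is at most $\exp(-n(\Lambda\theta/4-C_\Lambda h))$. We sum over a grid of mesh $h$, and use (b) and the monotonicity of $w^n$. Finally we let $h\to0$ and then $\Lambda\to\infty$. ∎

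*Proof of Lemma 4.4.* Fix $\delta\in(0,1)$, and let $g_l:=F(\cdot,\nu_{z^n(t_l)})$. Let $\vartheta$ be the first time $t$ at which one of the following occurs:

- $t\in[t_l,t_{l+1})$ and $\|F(\cdot,\rho^n_t)-g_l\|_\infty>\delta$;
- $t=t_l$ and more than $h^2n$ particles lie outside $\bigcup_aU_a$.

By Lemma 4.3(b) and (c),
$$
\lim_{h\to0}\limsup\tfrac1n\log\mathbb P(\vartheta\le T)=-\infty.\tag{7}
$$
We modify the system after $\vartheta$ by using the force $g_l$ on each interval $[t_l,t_{l+1})$. On $\{t_l<\vartheta\}$, all modified particles are of type $(g_l,\delta)$ during step $l$.

We apply Lemma 4.2 conditionally at time $t_l$. For the particles in $\bigcup_aU_a$ we use (5), and for the others we use (6). For the modified system this gives
$$
\Big|\frac1n\log\mathbb E\big[e^{np_l\cdot(w^n_{t_{l+1}}-w^n_{t_l})}\,\big|\,\mathcal F_{t_l}\big]-h\mathcal H(z^n_{t_l},p_l)\Big|\le Ch(\delta+h)+o(1).
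$$
Let $\Xi$ be the sum defining $\Phi^p_h$, evaluated on the modified system and restricted to $t_l<\vartheta$. Iterating the last estimate gives $|\frac1n\log\mathbb E\,e^{n\Xi}|\le C(\delta+h)+o(1)$.

On $\{\vartheta>T\}$ we have $\Xi=\Phi^p_h(z^n,w^n)$. By Lemma 4.3(a), both $e^{n\Xi}$ and $e^{n\Phi^p_h}$ have second moments at most $e^{Cn}$, with $C$ independent of $h$. By (7) and the Cauchy–Schwarz inequality, the event $\{\vartheta\le T\}$ is negligible in both expectations when $h$ is small. We let $h\to0$ and then $\delta\to0$. ∎

*Proof of Lemma 4.5.* Call a well *reachable* if a chain of edges leads to it from the support of $z^\circ$. A path of finite cost has mass only in reachable wells, and flux only on the edges that leave them.

Let $(\bar z,\bar w)$ be the regular path with $\alpha=1$ on edges. For small $\theta>0$, set $s:=e^{-2q\theta}$ and $u:=\bar z(\theta)-sz^\circ$. Then $u_a>0$ for reachable $a$, and $u\to0$ as $\theta\to0$. We follow $(\bar z,\bar w)$ up to time $\theta$, and continue with
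$$
z^\theta(t)=sz(t-\theta)+u,\qquad w^\theta(t)=\bar w(\theta)+sw(t-\theta).
$$
These paths converge uniformly to $(z,w)$. The function $S$ is homogeneous and subadditive, so
$$S\big(s\dot w_{ab}\,|\,(sz_a+u_a)k\big)\le S(\dot w_{ab}\,|\,z_ak)+u_ak.$$
On edges, $\log k_{ab}$ is continuous. Hence $\limsup_{\theta\to0}\mathcal I_0(z^\theta,w^\theta)\le\mathcal I_0(z,w)$.

On $[\theta,T]$ the reachable masses are now bounded below. On the edges leaving reachable wells, we approximate $\dot w^\theta_{ab}$ in $L^1(\theta,T)$ by positive continuous functions that equal $\bar z_a(\theta)$ at time $\theta$. By truncation and smoothing, we can arrange that $\int\dot w_{ab}\log\dot w_{ab}$ converges as well. The resulting paths are regular, with $\alpha_{ab}=\dot w_{ab}/z_a$ on these edges, and their costs converge. ∎

## 5 Proof of the one-particle estimates

### 5.1 Setting and lemmas

In this section we undo the time change, so that
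$$dX_t=[-\nabla V(X_t)+\varepsilon\beta_t]dt+\sqrt{2\varepsilon}\,dB_t.$$
We write $L^\beta=\varepsilon\Delta+(-\nabla V+\varepsilon\beta)\cdot\nabla$. Estimates on $L^\beta$ hold for all admissible values of $\beta$. We use the scales
$$
R:=\log(1/\varepsilon),\qquad r:=R\sqrt\varepsilon,\qquad\ell:=R^8 .
$$
Let $V^*$ be the largest critical value, and let $\mathcal K:=\{V\le V^*+2E\}$. Let $K_a$ be the closed ball of radius $C_0\sqrt\varepsilon$ around $m_a$, where $C_0$ is a large constant.

**Lemma 5.1 (Lyapunov function).** There is a positive $C^2$ function $W=W_\varepsilon$ such that, on $\mathcal K$,
$$
|\log W-V/\varepsilon|\le CR^5,\qquad L^\beta W\le-cR^{-2}W+C\sum_aW(m_a)\mathbf 1_{K_a}.
$$
Moreover $W(x)\ge cW(m_a)$ whenever $V(x)\ge V(m_a)$.

**The exit domain.** For part 1 of Proposition 4.1 we fix $a$, drop it from the notation, and normalize $V(m)=0$ and $W(m)=1$. In a small fixed ball around $\sigma\in\mathcal S$, we use orthonormal coordinates $(x_1,x')$ in which
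$$
V=E-\tfrac12\lambda x_1^2+\tfrac12x'\cdot Qx'+O(|x|^3),
$$
with $Q$ positive definite and the inner branch in $\{x_1<0\}$. The *gate* $G_\sigma$ is the part of $\{x_1=r,\ V\le E+r^2\}$ in this ball. Let $D$ be the component of $\{V<E+r^2\}\setminus\bigcup_\sigma G_\sigma$ that contains $m$, and let $\zeta$ be the exit time from $D$.

By the Morse lemma, $\overline\Omega$ is relatively open in $\{V\le E\}$ except at the points of $\mathcal S$. Therefore $D$ contains $\Omega$, lies within distance $o(1)$ of $\Omega$, and satisfies $x_1<r$ near each $\sigma$.

The *neck* at $\sigma$ is the part of $D$ in the ball where $x_1\ge-2r$. It has diameter $O(r)$. We choose $C_1$ so that all necks lie in
$$H:=D\cap\{V\ge E-C_1r^2\}.$$
For a small constant $\omega_0>0$, we set
$$
I_\sigma:=\{-2r\le x_1\le-r,\ |x'|\le\omega_0r\},\qquad\mu:=e^{-V/\varepsilon}\Big/\int_De^{-V/\varepsilon}dx .
$$
A *pseudo-orbit* is a $C^1$ curve $y:[0,t_\varepsilon]\to\mathcal K$ with $t_\varepsilon\le2\ell$ and $|\dot y+\nabla V(y)|\le C\varepsilon^{1/3}$.

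**Lemma 5.2 (Pseudo-orbits).**

1. For $s\le t$, we have $\int_s^t|\nabla V(y)|\le C|V(y_s)-V(y_t)|^{1/2}+o(1)$.
2. Suppose that $y_0\to\sigma$ and that $y$ leaves a small fixed ball around $\sigma$. Shift the first exit time to zero. Then, along subsequences, $y$ converges locally uniformly to a branch of $\sigma$.
3. If $y_0\to\sigma$, $y_{t_\varepsilon}\to m$, and $y$ stays within $o(1)$ of $\Omega$, then $\int_0^{t_\varepsilon}g(y)\cdot\nabla V(y)\,dt\to\int_{\gamma_\sigma}g\cdot dx$.

**Lemma 5.3 (Descent).** Fix $\omega>0$. Let $X_0=(x_1,x')$ with $r\le|x_1|\le2r$ and $|x'|\le\omega|x_1|$. The following hold with probability $1-o(1)$.

1. If $x_1>0$ and $\sigma\in\mathcal S_{ab}$, then $X$ enters $U_b$ by time $\ell/2$, before it meets any other $U_{b'}$.
2. If $x_1<0$ and $\omega\le\omega_0$, then $X$ stays in $\Omega$ up to time $2\ell$, and lies in $U_a$ during $[\ell/2,2\ell]$.

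**Lemma 5.4 (Unforced density).** Let $p_u(x,y)$ be the transition density for $\beta=0$, killed on leaving $D$. For $x\in K$ and $u\in[\ell,2\ell]$, we have $p_u(x,\cdot)\le C\mu$ on $D$, and $p_u(x,\cdot)=(1+o(1))\mu$ on $I_\sigma$.

**Lemma 5.5 (Work of the force).** Let $X_0\in K$ and $u\in[\ell,2\ell]$. Let $0\le\varphi\le1$ vanish outside $H$, and put $e_\varepsilon:=\exp(-E/\varepsilon-\varepsilon^{-1/4})$. Then
$$\mathbb E[\varphi(X_u);u<\zeta]\le C\int\varphi\mu+e_\varepsilon.$$
If $\varphi$ vanishes outside $I_\sigma$, then
$$
\mathbb E[\varphi(X_u);u<\zeta]=\exp\Big(\int_{\gamma_\sigma}g\cdot dx+O(\delta)+o(1)\Big)\int\varphi\mu+O(e_\varepsilon).\tag{8}
$$

### 5.2 Proof of Proposition 4.1

*Part 2.* The time window is now $[t,t+1]$, with $t\le\tau T$. Lemma 5.1 and optional stopping give three estimates.

- The probability of leaving $\mathcal K$ by time $\tau T+1$ is at most $e^{-E/(3\varepsilon)}$.
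- The probability of staying in $\mathcal K\setminus\bigcup_bK_b$ throughout a given interval of length $\varepsilon^{-2}$ is at most $\exp(C/\varepsilon-c\varepsilon^{-2}R^{-2})$.
- From any point of $U_b(\varrho/2)$,
$$
\mathbb P\big(X\text{ leaves }U_b(\varrho)\text{ by time }\varepsilon^{-2}+1\big)\le C\varepsilon^{-2}e^{-\varrho/(2\varepsilon)+CR^5}.\tag{9}
$$

Outside the first two events, $X$ visits some $U_b(\varrho/2)$ during $[(t-\varepsilon^{-2})_+,t]$. We apply (9) at the first such visit.

*Part 1, Step 1: occupation of $H$.* We have $W\ge c$ on $D$ and $W\ge e^{E/\varepsilon-CR^5}$ on $H$. Lemma 5.1 gives
$$
\mathbb E[W(X_t);t<\zeta]\le e^{-ct/R^2}W(X_0)+CR^2.\tag{10}
$$
Since $V(X_0)\le E/2$, it follows that
$$\mathbb P(X_t\in H,\ t<\zeta)\le e^{-E/(3\varepsilon)}\qquad\text{for all }t.\tag{11}$$

Let $t\ge\varepsilon^{-2}$. Let $\mathcal N$ be the event that $X$ does not visit $K$ during $[t-2\ell,t-\ell]$ before time $\zeta$, and put $\pi_t:=1-\mathbb P(\mathcal N)$. By (10) and Lemma 5.1,
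$$
\mathbb E[W(X_{t-\ell});\,\mathcal N,\ t-\ell<\zeta]\le CR^2e^{-cR^6}.
$$
This has two consequences. First, $\mathbb P(\zeta>t)-o(1)\le\pi_t\le1$. Second, another use of (10) gives
$$\mathbb P(\mathcal N,\ X_t\in H,\ t<\zeta)\le e^{-E/\varepsilon-cR^6}.$$

Off $\mathcal N$, we apply Lemma 5.5 at the first visit to $K$ in the window. For $\varphi$ as in that lemma, we obtain
$$
\mathbb E[\varphi(X_t);t<\zeta]\le C\int\varphi\mu+2e^{-E/\varepsilon-cR^6}.\tag{12}
$$
If $\varphi$ vanishes outside $I_\sigma$, we obtain
$$
\mathbb E[\varphi(X_t);t<\zeta]=\pi_t\,e^{\int_{\gamma_\sigma}g\cdot dx+O(\delta)+o(1)}\int\varphi\mu+O\big(e^{-E/\varepsilon-cR^6}\big).\tag{13}
$$
We shall apply these estimates to functions bounded by $\varepsilon^{-2}$, and integrate over $t\le\tau$. The additive errors then contribute $o(1)$. By (11), so do the times $t\le\varepsilon^{-2}$.

*Step 2: exit through the top.* Let $f$ be a smooth increasing function of $(V-E)/r^2$ that vanishes below $1/2$ and equals one at $1$. Then $|L^\beta f|\le\varepsilon^{-2}$. Its support in $D$ has $\mu$-measure at most $C\varepsilon^{-d/2}e^{-E/\varepsilon-R^2/2}$. By Itô's formula and (12),
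$$\mathbb P\big(\zeta\le\tau,\ V(X_\zeta)=E+r^2\big)=o(1).$$

*Step 3: exit through a gate.* We use a cut-off version of the test function of [BEGK04]. Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. Put $n_\varepsilon(s):=\sqrt{\lambda/(2\pi\varepsilon)}\,e^{-\lambda s^2/(2\varepsilon)}$. Define
$$
f_\sigma(x):=\int_{-\infty}^{x_1}\chi(s/r)\,n_\varepsilon(s)\,ds
$$
on the closure of the neck at $\sigma$, and $f_\sigma:=0$ elsewhere in $\overline D$. Then $0\le f_\sigma\le1$, and $f_\sigma=1-o(1)$ on $G_\sigma$. In the neck we have $\partial_1V=-\lambda x_1+O(r^2)$, so
$$
L^\beta f_\sigma=n_\varepsilon(x_1)\Big[\frac\varepsilon r\chi'(x_1/r)+O(r^2)\Big].
$$
Since $r^3/\varepsilon\to0$, Laplace's method gives, in the neck,
$$
n_\varepsilon(x_1)\mu(x)=(1+o(1))\,e^{-E/\varepsilon}\frac{\sqrt{\lambda\det D^2V(m)}}{(2\pi\varepsilon)^{(d+1)/2}}\,e^{-x'\cdot Qx'/(2\varepsilon)}.
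$$
The first term of $L^\beta f_\sigma$ therefore has $\mu$-integral $(\kappa_\sigma+o(1))/\tau$, of which only $o(1/\tau)$ comes from outside $I_\sigma$. The absolute value of the second term has integral $O(r^3/\varepsilon)/\tau$.

We combine Itô's formula with (11)–(13) and Step 2. For $s\le\tau$, this yields
$$
\mathbb P(\zeta\le s,\ X_\zeta\in G_\sigma)=\kappa_\sigma e^{\int_{\gamma_\sigma}g\cdot dx+O(\delta)}\,\frac1\tau\int_{\varepsilon^{-2}}^s\pi_t\,dt+o(1).
$$
Summing over $\sigma$ and using $\pi_t\le1$ gives $\mathbb P(\zeta\le h\tau)\le Ch+o(1)$. Hence $\pi_t=1-O(h)-o(1)$ for $t\le h\tau$.

The label cannot change before $\zeta$. After an exit through $G_\sigma$ with $\sigma\in\mathcal S_{ab}$, it changes to $b$ within time $\ell$ with probability $1-o(1)$, by Lemma 5.3. Taking $s=h\tau$ and $s=h\tau-\ell$ finishes the proof. ∎

### 5.3 Proofs of the lemmas

*Proof of Lemma 5.1.* Let $v_1,v_2,\dots$ be the critical values of $V$. Define
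$$
G(v):=\sum_i\frac{R^4\varepsilon}{\sqrt{r^4+(v-v_i)^2}},\qquad\psi:=\frac1{1+G},\qquad\Psi(v):=\frac1\varepsilon\int_0^v\psi .
$$
Since $0\le1-\psi\le G$, we have $|\Psi(V)-V/\varepsilon|\le CR^5$ on $\mathcal K$. Since $|G'|\le G/r^2$, we have $\psi'\le\psi(1-\psi)/(2\varepsilon)$. Therefore
$$
P:=e^{-\Psi(V)}L^\beta e^{\Psi(V)}=\psi\,(\Delta V+\beta\cdot\nabla V)+\Big(\psi'-\frac{\psi(1-\psi)}\varepsilon\Big)|\nabla V|^2\le\psi\Big(C-\frac{1-\psi}{2\varepsilon}|\nabla V|^2\Big).
$$
Let $s$ denote the distance to the set of critical points. On $\mathcal K$ we have $|\nabla V|\ge cs$ and $G(V)\ge cR^4\varepsilon/(r^2+s^2)$. It follows that
$$P\le\psi\big(C-c\min\{s^2/\varepsilon,R^2\}\big).$$
Moreover $\psi\ge cR^{-2}$ everywhere, and $\psi\le CR^{-2}$ where $s\le2r$. For large $C_0$ we thus have
$$
P\le CR^{-2}\ \text{ if }s\le r,\qquad P\le-cR^{-2}\ \text{ if }s\ge C_0\sqrt\varepsilon,\qquad P\le-c\ \text{ if }s\ge r .
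$$

It remains to correct the function near each critical point that is not a minimum. Center the coordinates at that point, with $x_1$ along an eigenvector of eigenvalue $-\lambda<0$. The function $\phi(u):=\log(1+\lambda u^2)$ satisfies
$$\phi''+\lambda u\phi'=2\lambda\,\frac{1+\lambda^2u^4}{(1+\lambda u^2)^2}\ge\lambda.$$
Let $\theta$ be a smooth cut-off that equals one on the unit ball and vanishes outside the ball of radius two. For a constant $\Lambda$, set
$$\chi:=-\Lambda R^{-2}\phi(x_1/\sqrt\varepsilon)\,\theta(x/r).$$
Then $\chi=o(1)$, $|\nabla\chi|\le CR^{-2}\varepsilon^{-1/2}$ and $|D^2\chi|\le CR^{-2}\varepsilon^{-1}$. Adding $\chi$ to $\Psi(V)$ changes $P$ by
$$
L^\beta\chi+\varepsilon|\nabla\chi|^2+2\psi\nabla V\cdot\nabla\chi=L^0\chi+O(R^{-3}).
$$
For $r\le s\le2r$ this is $O(R^{-1})$, which is absorbed by $P\le-c$. For $s\le r$ it is at most $-\Lambda\lambda R^{-2}/2$, which dominates $P$ when $\Lambda$ is large.

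We take $W:=\exp(\Psi(V)+\sum\chi)$. The remaining claims follow from $0\le\Psi'\le1/\varepsilon$. ∎

*Proof of Lemma 5.2.* Part 1 is a perturbed form of Łojasiewicz's length estimate. Let $\eta=C\varepsilon^{1/3}$ be the error bound, and let $\Psi$ be a primitive of $\sum_i(|v-v_i|+\eta^2)^{-1/2}$. This function is $\frac12$-Hölder, uniformly in $\eta$. On $\mathcal K$ we have $\min_i|V-v_i|\le C|\nabla V|^2$.

If $|\nabla V(y)|\ge2\eta$, then $\frac d{dt}\Psi(V(y))\le-\frac12\Psi'|\nabla V|^2\le-c|\nabla V|$. Otherwise this derivative is at most $C\eta$. In both cases,
$$c|\nabla V(y)|\le-\tfrac d{dt}\Psi(V(y))+C\eta.$$
We integrate and use $\eta\ell\to0$.

In part 2, the exit time diverges by continuous dependence. Any limit of the shifted curves is therefore an orbit that stays in the closed ball for all negative times. Such an orbit is a branch.

In part 3, the limit in part 2 lies in $\overline\Omega$, so it is the inner branch. The integral converges on bounded shifted time intervals. By part 1, the two remaining pieces contribute arbitrarily little when the interval is long. ∎

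In the next proofs we use, for a Brownian motion $B$, the process
$$\xi_t[B]:=\sqrt{2\varepsilon}\int_0^te^{-(t-s)}dB_s.$$
It satisfies $\mathbb P(\sup_{t\le2\ell}|\xi_t|>x)\le C\ell e^{-cx^2/\varepsilon}$.

*Proof of Lemma 5.3.* With probability $1-o(1)$, we have $\sup_{t\le2\ell}|\xi_t[B]|\le\sqrt{\varepsilon R}$. Then $y:=X-\xi[B]$ solves the gradient flow up to an error $O(\sqrt{\varepsilon R})=o(r)$.

In a sufficiently small ball around $\sigma$, as long as $|y_1|\ge r$ and $|y'|\le2\omega|y_1|$, we have
$$
\tfrac d{dt}|y_1|\ge\tfrac12\lambda|y_1|,\qquad\tfrac d{dt}|y'|\le C|y|^2+o(r)\le\tfrac12\omega\lambda|y_1| .
$$
Thus $y$ remains in this cone and leaves the ball within time $O(R)$, without changing the sign of $y_1$. If $y_1<0$ and $\omega_0$ is small, then $X$ stays in $\Omega$ meanwhile.

By Lemma 5.2(2), the curve then follows the corresponding branch. Within bounded time it enters $U_b(\varrho_0/2)$, where $m_b$ is the endpoint of the branch. It stays there, because $V(y)$ decreases on the boundary of that set. The branch meets no other $U_{b'}$, since $U_{b'}$ lies in the basin of $m_{b'}$. ∎

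*Proof of Lemma 5.4.* The divergence of the drift is bounded on $D$, so Nash's inequality gives $p_1\le C\varepsilon^{-d/2}$. Also $\mu\ge c\varepsilon^{-d/2}$ on $K$. By reversibility, the function
$$\phi(y):=p_1(x,y)/\mu(y)=p_1(y,x)/\mu(x)$$
is bounded by $C$, and
$$
p_u(x,y)=\mu(y)\,\mathbb E_y[\phi(X_{u-1});\,u-1<\zeta].
$$
This proves the upper bound.

Let $y\in I_\sigma$. By Lemma 5.3, with probability $1-o(1)$ the process survives, and from time $\ell/2$ on it coincides with a diffusion in a uniformly convex potential. After a time $t\geq1$, that diffusion is within $C\varepsilon^{-1/2}e^{-ct}$ of its Gibbs measure in total variation [BGL14]. This Gibbs measure is within $o(1)$ of $\mu\mathbf 1_D$. The expectation above is therefore
$$\int_D\phi\mu+o(1)=\mathbb P_x(\zeta>1)+o(1)=1+o(1).\qquad∎$$

*Proof of Lemma 5.5.* Let $\zeta_H$ be the hitting time of $H$. We introduce two equivalent measures on $\mathcal F_{u}$. Under $\mathbb P^0$ the force is removed. Under $\widetilde{\mathbb P}$, in addition, the drift is $+\nabla V$ up to time $\zeta_H$. Let $\widetilde B$ be the Brownian motion that drives $X$ under $\widetilde{\mathbb P}$, and let $M:=\sqrt{\varepsilon/2}\int_0^u\beta\cdot d\widetilde B$.

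On $\{\zeta_H\le u\}$, the formulas of Girsanov and Itô give
$$
\frac{d\mathbb P^0}{d\widetilde{\mathbb P}}=\exp\Big(-\frac{V(X_{\zeta_H})-V(X_0)}\varepsilon+\int_0^{\zeta_H}\Delta V(X_t)\,dt\Big)\le e^{-E/\varepsilon+C\ell},
$$
$$
\log\frac{d\mathbb P}{d\mathbb P^0}=\int_0^{\zeta_H}\beta_t\cdot\nabla V(X_t)\,dt+M-\frac\varepsilon4\int_0^u|\beta_t|^2dt.\tag{14}
$$
Let $\mathcal G$ be the event that $|M|\le\varepsilon^{1/3}$ and $\sup_{t\le u}|\xi_t[\widetilde B]|\le\varepsilon^{1/3}$. The quadratic variation of $M$ is at most $C\varepsilon\ell$. Hence
$$\widetilde{\mathbb P}(\mathcal G^c)\le C\ell\exp(-c\varepsilon^{-1/3}/\ell),\qquad\widetilde{\mathbb E}\,e^{2M}\le2.$$
The first integral in (14) is at most $C\ell$. By the Cauchy–Schwarz inequality, the event $\mathcal G^c\cap\{\zeta_H\le u\}$ has probability at most $e_\varepsilon$ under both $\mathbb P$ and $\mathbb P^0$.

Now consider $\mathcal G\cap\{u<\zeta,\ X_u\in H\}$, and put $y:=X-\xi[\widetilde B]$. On $[\zeta_H,u]$ the curve $y$ is a pseudo-orbit, and on $[0,\zeta_H]$ its time reversal is one. By Lemma 5.2(1), we have $\int_0^{\zeta_H}|\nabla V(y)|\,dt\le C$. Thus (14) is bounded, and it equals
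$$
\int_0^{\zeta_H}g(y)\cdot\nabla V(y)\,dt+O(\delta)+o(1).
$$

Suppose in addition that $X_u\in I_\sigma$. Then $V(y_{\zeta_H})$ and $V(y_u)$ are both $E+o(1)$. Lemma 5.2(1) gives $|y_{\zeta_H}-y_u|=o(1)$, so that $y_{\zeta_H}\to\sigma$. Since $y_0\to m$ and $X$ stays in $\Omega$ up to time $\zeta_H$, Lemma 5.2(3) applies to the reversed curve. The last integral therefore tends to $\int_{\gamma_\sigma}g\cdot dx$.

Both claims now follow from Lemma 5.4, which describes the law of $X_u$ under $\mathbb P^0$. ∎

## 6 Discussion and future questions

The curves $\gamma_{a\sigma}$ are disjoint apart from their endpoints. The work of $F$ along each of them can therefore be prescribed as an arbitrary Lipschitz function of $z$. Consequently, every mean-field jump process with positive Lipschitz rates on the edges arises as a limit in Theorems 2.4 and 2.5.

Our results concern the first transition time scale and forces of order $\varepsilon$. On longer time scales, the fast transitions form a nonlinear system that may have several equilibria, and we expect the relative speed of $\varepsilon$ and $n$ to matter. Couplings of order one change the barrier heights themselves, and can lead to rate-independent dynamics as in [HNV14]. We have not treated these two regimes.
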